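\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\detour}{\mathrm{detour}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof that Minor-Free Metrics Embed into\\ Polylogarithmic Treedepth with Expected Distortion $1+\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

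\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the embedding theorem of Cohen-Addad, Le, Pilipczuk, and Pilipczuk. From an $n$-vertex graph $G$ with edge lengths that excludes a fixed minor, and from $\eps\in(0,1]$, we sample in polynomial time a graph $H$ on the same vertices such that:
\begin{itemize}[nosep]
\item $H$ has treedepth $\Oh(\eps^{-1}\log^3 n)$, whatever the edge lengths are;
\item no distance shrinks, and each grows in expectation by a factor of at most $1+\eps$.
\end{itemize}
Earlier proofs pass through the Robertson--Seymour structure theorem. Ours uses only that minor-free graphs are sparse and have separators of size $\Oh(\sqrt n)$, together with the classical embedding of an arbitrary metric into a random tree. The main step does not mention distances: the treedepth of a minor-free graph can be made small by deleting each edge with small probability, even if a prescribed spanning tree has to be kept.
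\end{abstract}

\section{Introduction}

Many optimization problems become tractable when the underlying metric comes from a tree, or from a graph of small treewidth. Every $n$-point metric embeds into a random tree with expected distortion $\Oh(\log n)$~\cite{Bartal96,FRT04}, but an approximation scheme needs distortion $1+\eps$. Already for planar graphs, this forces the host graph to have treewidth $\Omega(\log n)$~\cite{CG04}.

Cohen-Addad, Le, Pilipczuk, and Pilipczuk~\cite{CLPP23} showed that polylogarithmic treewidth is enough. Their main theorem is a randomized polynomial-time embedding of $K$-minor-free graphs, with expected distortion $1+\eps$, into graphs of treedepth
\begin{equation}\label{eq:clpp}
\Oh_K\left(\eps^{-1}(\ell+\ln n)^6\cdot\ln^2 n\cdot(\ln n+\ln\ell+\ln(1/\eps))^5\right),
\end{equation}
where $\ell$ is the logarithm of the ratio of the largest to the smallest distance. Chang et al.~\cite{CCCLPP25} obtained treewidth $\Oh_K(\eps^{-1}\ell^2(\ell+\log n))$ when $K$ is an apex graph. Very recently, Le~\cite{Le26} reached treewidth $\Oh_K(\eps^{-1}\log n)$ for every $K$, which is optimal.

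Le's construction is also much simpler than its predecessors. For planar graphs it combines a hitting theorem for balls~\cite{BCEJLMP21}, separators made of shortest paths, a threshold cut in a normalized distance from those paths, and an algorithmic minimax principle. To exclude an arbitrary minor, however, both~\cite{CLPP23} and~\cite{Le26} add a second stage based on the structure theorem of Robertson and Seymour~\cite{RS03}.

\begin{question}
Does the embedding theorem have an elementary proof that treats all excluded minors at once?
\end{question}

We give such a proof, of the following statement.

\begin{theorem}\label{thm:main}
Fix a graph $K$. Given a $K$-minor-free graph $G$ on $n\geq 2$ vertices with positive edge lengths, and $\eps\in(0,1]$, one can sample in polynomial time a graph $H$ on $V(G)$ with edge lengths, together with an elimination forest of $H$ of depth
\[\Oh_K(\eps^{-1}\log^3 n),\]
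so that for all $u,v\in V(G)$ we have $\dist_H(u,v)\geq\dist_G(u,v)$ for every outcome, and $\Exp\,\dist_H(u,v)\leq(1+\eps)\,\dist_G(u,v)$.\footnote{The proof also works for $\eps>1$, with an additional term $\Oh_K(\log^2 n)$ in the depth.}
\end{theorem}

This bound is smaller than~\eqref{eq:clpp}, so Theorem~\ref{thm:main} contains the main theorem of~\cite{CLPP23}. It does not recover Le's optimal treewidth bound; our aim is the simplicity of the proof.

\paragraph*{Applications.}
The approximation schemes of~\cite{CLPP23} for vehicle routing, facility location, and capacitated clustering use the embedding as a black box, so they can be based on Theorem~\ref{thm:main}. The proof also shows that, at the price of a factor $\log\log n$ in the treedepth, the host graph can be a \emph{subgraph} of $G$ (Corollary~\ref{cor:subgraph}).

\paragraph*{Techniques.}
We first choose a random spanning tree $T$ of $G$ in which the path between the endpoints of an edge $e$ stays, in expectation, within distance $\Oh(\log n)$ times the length of $e$ from those endpoints. This is possible in every connected graph. From then on we ignore the lengths. We delete each edge outside $T$ with probability at most $1/k$, so that the remaining graph has treedepth $\Oh_K(k\log^2 n)$. Since $T$ survives, the endpoints of a deleted edge have a common ancestor in the elimination forest that lies on their path in $T$. Rerouting through that ancestor gives expected distortion $1+\Oh(\log n)/k$.

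By a standard reweighting argument and recursion, the deletion step reduces to the following task. Given weights on the edges outside $T$, split $G$ evenly by removing $\Oh_K(k)$ vertices and a $1/k$ fraction of the weight. We partition $G$ into $\Oh_K(k^2)$ parts, each a single vertex or a union of subtrees of $T$ carrying at most a $1/k^2$ fraction of the weight, and take a separator of $\Oh_K(k)$ parts in the quotient graph. These parts may have too many vertices to be removed, and their tree edges must be kept. The point is that they can stay. Once their non-tree edges and a few vertices just below them are gone, each of their subtrees hangs by a single edge and connects nothing.

\paragraph*{Related work.}
Building an elimination forest from recursive balanced cuts, and rerouting through its vertices, is the scheme of~\cite{CLPP23}. The closest work is Le's~\cite{Le26}. It already puts adversarial weights on the edges and finds a cut through $\Oh(k)$ regions, each holding about a $1/k^2$ fraction of the weight. There the regions are metric balls. What we add is the protected spanning tree, which removes the metric from the cutting problem.

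Theorem~\ref{thm:delete} is a tree-preserving relative of the deletion theorems of Baker~\cite{Baker94} and DeVos et al.~\cite{DeVos04}. Dvo\v{r}\'ak~\cite{Dvorak18} derived statements of this kind, with no tree to preserve, from separator theorems. Cutting a low-stretch spanning tree into pieces that meet little edge weight is a step in the preconditioners of Spielman and Teng~\cite{ST14}. The counting argument of Lemma~\ref{lem:count} is known from kernelization~\cite{Gajarsky17}. Separators with vertex costs in minor-free graphs are treated in much greater generality in~\cite{MPW26}. Our reweighting is the multiplicative weights method~\cite{AHK12}; for duality and its algorithmic form in tree embeddings, see~\cite{AKPW95,CCGGP98}.

\paragraph*{Organization.}
Section~\ref{sec:prelim} states the three classical results used for Theorem~\ref{thm:main}. Section~\ref{sec:partition} constructs the partition, Section~\ref{sec:td} proves the deletion theorem, and Section~\ref{sec:embed} derives the embedding. Section~\ref{sec:subgraph} gives the variant for subgraphs.

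\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm and $[\psi]$ for the indicator of a condition $\psi$. The graph $K$ is fixed throughout, and $h\coloneqq|V(K)|$. Weight functions extend to sets by summation.

\paragraph*{Graphs.}
Graphs are finite and simple, and paths do not repeat vertices. For a partition $\Pp$ of $V(G)$, the \emph{quotient} $G/\Pp$ has the parts as its vertices, two of them being adjacent when an edge of $G$ joins them. Parts need not be connected. We use two facts about excluded minors.

\begin{theorem}[Mader~\cite{Mader67}]\label{thm:mader}
There is an integer $d=d(K)$ such that every nonempty $K$-minor-free graph has a vertex of degree at most $d$.
\end{theorem}

\begin{theorem}[Alon, Seymour, and Thomas~\cite{AST90}]\label{thm:ast}
Given a $K$-minor-free graph $Q$ with nonnegative vertex weights, one can find in polynomial time a set $X$ of at most $h^{3/2}\sqrt{|V(Q)|}$ vertices such that each component of $Q-X$ has at most half of the total weight.
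\end{theorem}

\paragraph*{Decompositions.}
An \emph{elimination forest} of $G$ is a rooted forest on $V(G)$ in which one endpoint of each edge of $G$ is an ancestor of the other. Every vertex counts as its own ancestor. The \emph{depth} is the largest number of ancestors of a vertex. The least possible depth is the \emph{treedepth} of $G$, which bounds the treewidth from above. We need three simple facts.
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item\label{e:top} Elimination forests of depth at most $t$ for the components of $G-Z$ give one of depth at most $|Z|+t$ for $G$: arrange $Z$ in a path above all the roots.
\item\label{e:tree} A tree on at most $n$ vertices has an elimination forest of depth at most $1+\log n$: remove a centroid and recurse.
\item\label{e:anc} In an elimination forest of $G$, every path $P$ of $G$ has a vertex that is an ancestor of all vertices of $P$. Indeed, let $z$ be a vertex of $P$ with the fewest ancestors. An edge of $G$ can leave the descendants of $z$ only for a proper ancestor of $z$, and $P$ contains none.
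\end{enumerate}

\paragraph*{Metric embeddings.}
An \emph{ultrametric} is a metric $\rho$ with $\rho(u,v)\leq\max\{\rho(u,z),\rho(z,v)\}$ for all $u,v,z$. We use the classical tree embedding in the following form. Its short proof is recalled in Appendix~\ref{app:frt}.

\begin{theorem}[Fakcharoenphol, Rao, and Talwar~\cite{FRT04}]\label{thm:frt}
Given a metric $\dist$ on $n$ points, one can sample in polynomial time an ultrametric $\rho\geq\dist$ on the same points such that $\Exp\,\rho(u,v)\leq\alpha\cdot\dist(u,v)$ for all $u,v$, where $\alpha\coloneqq 6(1+\ln n)$.
\end{theorem}

\section{Partitioning tools}\label{sec:partition}

Edge lengths play no role in this section or the next. We begin with a standard consequence of sparsity.

\begin{lemma}\label{lem:count}
Let $Q$ be a $K$-minor-free graph, let $I$ be an independent set of vertices with pairwise different neighborhoods, and let $C\coloneqq V(Q)\setminus I$. Then $|I|\leq(d+2^d)|C|+1$.
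\end{lemma}
\begin{proof}
Go through the vertices of $I$. If the current one has two neighbors that are not yet adjacent, contract it into one of them; this creates a new edge within $C$. The resulting graph on $C$ is a minor of $Q$. By Theorem~\ref{thm:mader}, its vertices can be ordered so that each has at most $d$ later neighbors. Hence it has at most $d|C|$ edges and at most $2^d|C|+1$ cliques, counting the empty one. So at most $d|C|$ vertices of $I$ were contracted, and the neighborhoods of the others are pairwise different cliques.
\end{proof}

A \emph{forest in $G$} is an acyclic subgraph $T$ with $V(T)=V(G)$, with a root chosen in each of its components. For $A\subseteq V(G)$, let $\ch(A)$ be the set of vertices outside $A$ whose parent in $T$ belongs to $A$. Given nonnegative vertex weights $\omega$, define
\[\cost(A)\coloneqq\omega(A)+|\ch(A)|.\]
Note that $\cost(A\cup B)\leq\cost(A)+\cost(B)$.

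\begin{lemma}\label{lem:partition}
There is a constant $a=a(K)$ with the following property. Given a $K$-minor-free graph $G$, a forest $T$ in $G$, and nonnegative vertex weights $\omega$ of total $m\geq1$, one can compute in polynomial time a partition $\Pp$ of $V(G)$ such that:
\begin{enumerate}[label=(P\arabic*),leftmargin=*,nosep]
\item\label{p:cost} every part is a single vertex or has cost less than $4$;
\item\label{p:minor} $G/\Pp$ is $K$-minor-free;
\item\label{p:size} $|\Pp|\leq am$.
\end{enumerate}
\end{lemma}
\begin{proof}
We split $T$ into cheap subtrees and then merge them.

\smallskip\noindent\emph{Splitting.}
Process $T$ from the leaves up. The \emph{load} of a vertex $v$ is $\omega(v)$ plus the amounts passed to it by its children. If the load is less than $2$, then $v$ passes all of it upwards. Otherwise $v$ is \emph{marked}, passes $1$ upwards, and discards the rest. Let $S$ be the set of marked vertices. Each of them discards at least $1$ out of a total of $m$, so $|S|\leq m$.

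Call the vertex sets of the components of $T-S$ \emph{pieces}. The cost of a piece equals the load of its top vertex, so it is less than $2$. The sets $\ch(A)$ of different pieces $A$ are disjoint subsets of $S$, so the pieces have total cost at most $m+|S|\leq 2m$. Let $\Pp$ consist of the pieces and the singletons of marked vertices. All parts are connected, so $G/\Pp$ is a minor of $G$.

\smallskip\noindent\emph{Merging.}
Call a piece \emph{light} if its cost is less than $2$. As long as two light pieces are adjacent in $G/\Pp$ or have the same neighborhood in $G/\Pp$, replace them by their union, which we again call a piece.

\smallskip\noindent\emph{Properties.}
Only light pieces are merged, which gives~\ref{p:cost}. In the quotient, a merge amounts to contracting an edge or to deleting one of two vertices with the same neighborhood, which gives~\ref{p:minor}. Merging does not increase the total cost of the pieces, so at the end at most $m$ pieces are not light. Together with the marked singletons they form a set $C$ of at most $2m$ parts. The light pieces are independent in $G/\Pp$ and have pairwise different neighborhoods. By Lemma~\ref{lem:count}, $|\Pp|\leq(1+d+2^d)\cdot2m+1$, which gives~\ref{p:size}.
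\end{proof}

\section{Treedepth tools}\label{sec:td}

Throughout this section, $G$ is a $K$-minor-free graph on $n\geq2$ vertices, $T$ is a forest in $G$, and $k$ is a positive integer; all three are part of the input. The edges of $G$ outside $T$ are called \emph{chords}. Our goal is the following.

\begin{theorem}\label{thm:delete}
One can sample in polynomial time a set $F$ of chords and an elimination forest of $G-F$ of depth $\Oh_K(k\log^2 n)$, so that $\Prob(e\in F)\leq1/k$ for every chord $e$.
\end{theorem}

In the next two lemmas the input also includes positive integer weights $w$ on the chords. We write $w(D)$ for the total weight of the chords in a subgraph $D$, and $W\coloneqq w(G)$. The first lemma is the heart of the proof.

\begin{lemma}\label{lem:cut}
One can compute in polynomial time a set $F$ of chords with $w(F)\leq W/k$ and a set $Z$ of $\Oh_K(k)$ vertices such that every component $D$ of $G-F-Z$ has $w(D)\leq W/2$.
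\end{lemma}
\begin{proof}
If there are no chords, take $F$ and $Z$ empty. Otherwise let $b\coloneqq\lceil h^{3/2}\sqrt a\,\rceil$ and $m\coloneqq(8bk)^2$, and give each vertex $v$ the weight
\[\omega(v)\coloneqq\frac{m}{2W}\sum_{\text{chords }e\ni v}w(e).\]
These weights sum to $m$. Let $\Pp$ be the partition from Lemma~\ref{lem:partition}. By~\ref{p:minor}, \ref{p:size}, and Theorem~\ref{thm:ast}, we find a family $\Aa\subseteq\Pp$ of at most $b\sqrt m$ parts such that each component of $(G/\Pp)-\Aa$ has $\omega$-weight at most $m/2$.

Let $Z_0$ be the union of the single-vertex parts in $\Aa$, and let $U$ be the union of the other parts in $\Aa$. Set
\[F\coloneqq\{\text{chords with at least one endpoint in }U\},\qquad Z\coloneqq Z_0\cup\ch(U).\]
By~\ref{p:cost} we have $\omega(U)+|\ch(U)|=\cost(U)\leq4b\sqrt m$. Therefore
\[|Z|\leq5b\sqrt m=40b^2k\qquad\text{and}\qquad w(F)\leq\frac{2W}{m}\,\omega(U)\leq\frac{8bW}{\sqrt m}=\frac Wk.\]

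It remains to check the balance of $G'\coloneqq G-F-Z$. Let $R$ be a component of $T[U]$. All chords at $R$ lie in $F$, and all children of vertices of $R$ lie in $R$ or in $\ch(U)\subseteq Z$. So at most one edge of $G'$ leaves $R$, namely the edge from the top vertex of $R$ to its parent. Consequently, a path of $G'$ with both ends outside $U$ cannot enter $U$. It therefore avoids $U\cup Z_0=\bigcup\Aa$.

Now let $D$ be a component of $G'$ that has a chord, and let $Y$ be the set of endpoints of its chords. Then $Y$ is disjoint from $U$, so any two vertices of $Y$ are joined by a path avoiding $\bigcup\Aa$. Hence the parts that meet $Y$ lie in a single component of $(G/\Pp)-\Aa$, and
\[\frac{m}{2W}\cdot2w(D)\leq\omega(Y)\leq\frac m2.\]
That is, $w(D)\leq W/2$.
\end{proof}

Next we cut repeatedly, until only subtrees of $T$ remain.

\begin{lemma}\label{lem:recursion}
Given an integer $L$ with $\max\{n,W\}<2^L$, one can compute in time polynomial in the input size and $L$ a set $F$ of chords with $w(F)\leq W/k$ and an elimination forest of $G-F$ of depth $\Oh_K(kL^2)$.
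\end{lemma}
\begin{proof}
Start with $G$ and perform $L$ rounds. In a round, apply Lemma~\ref{lem:cut} with parameter $kL$ to each component $D$ of the current graph that has a chord, using the forest $T[V(D)]$. Then delete the returned chords and vertices. Let $F$ be the set of all returned chords.

The components treated in one round are disjoint, so a round adds weight at most $W/(kL)$ to $F$. Thus $w(F)\leq W/k$. After the last round each component has weight at most $W/2^L<1$, so it has no chord and is a tree. Use~\ref{e:tree} for these trees and undo the rounds using~\ref{e:top}. Each round adds $\Oh_K(kL)$ to the depth, for a total of $1+\log n+L\cdot\Oh_K(kL)=\Oh_K(kL^2)$.
\end{proof}

Finally, we turn small weight into small probability.

\begin{proof}[Proof of Theorem~\ref{thm:delete}]
If $k\geq n$, take $F=\emptyset$ and arrange all vertices in a path. Otherwise let $L\coloneqq4\lceil\log n\rceil$, and give every chord weight $1$. For $i=1,\ldots,kL$, apply Lemma~\ref{lem:recursion} with parameter $4k$ to the current weights, call the returned set $F_i$, and double the weight of each chord in $F_i$.

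A step multiplies the total weight by at most $1+\frac1{4k}$. So the total weight always stays below
\[n^2\left(1+\tfrac{1}{4k}\right)^{kL}\leq2^{L/2}\exp(L/4)<2^L,\]
as Lemma~\ref{lem:recursion} requires. A chord that lies in $j$ of the sets $F_i$ ends with weight $2^j$, so $j<L$. Output one of the $kL$ sets $F_i$ uniformly at random, with its elimination forest. Each chord is then chosen with probability at most $1/k$. The running time is polynomial because $k<n$.
\end{proof}

\section{Embedding}\label{sec:embed}

We now prove Theorem~\ref{thm:main}. Components can be embedded independently, so let $G$ be connected. For a spanning tree $T$ and an edge $uv$ of $G$, let $T[u,v]$ be the path from $u$ to $v$ in $T$, and put
\[\detour_T(uv)\coloneqq\max_{z\in V(T[u,v])}\bigl(\dist_G(u,z)+\dist_G(z,v)\bigr).\]
The distances here are taken in $G$, so the path $T[u,v]$ itself is allowed to be long. This makes a good tree easy to find.

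\begin{lemma}\label{lem:tree}
One can sample in polynomial time a spanning tree $T$ of $G$ such that every edge $uv$ of $G$ satisfies $\Exp\,\detour_T(uv)\leq2\alpha\cdot\dist_G(u,v)$.
\end{lemma}
\begin{proof}
Sample $\rho$ by applying Theorem~\ref{thm:frt} to $\dist_G$. Let $T$ be a minimum spanning tree of $G$ with respect to the edge weights $\rho(x,y)$. Every edge $xy$ of $T[u,v]$ has $\rho(x,y)\leq\rho(u,v)$, since otherwise exchanging it for $uv$ would give a lighter tree. By the ultrametric inequality, any two vertices of $T[u,v]$ are at $\rho$-distance at most $\rho(u,v)$. As $\dist_G\leq\rho$, we get $\detour_T(uv)\leq2\rho(u,v)$.
\end{proof}

\paragraph*{The procedure.}
\begin{enumerate}[nosep]
\item Sample $T$ by Lemma~\ref{lem:tree} and root it anywhere.
\item Apply Theorem~\ref{thm:delete} to $G$, $T$, and $k\coloneqq\lceil2\alpha/\eps\rceil$. This gives a set $F$ of chords and an elimination forest $\Phi$ of $G-F$.
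\item Output $\Phi$ and the graph $H$ on $V(G)$ in which each vertex $v$ is joined to each of its proper ancestors $z$ in $\Phi$ by an edge of length $\dist_G(v,z)$.
\end{enumerate}

\paragraph*{Properties.}
All steps take polynomial time. By construction $\Phi$ is an elimination forest of $H$, and its depth is $\Oh_K(k\log^2n)=\Oh_K(\eps^{-1}\log^3n)$. The triangle inequality gives $\dist_H\geq\dist_G$.

Consider an edge $uv$ of $G$. If $uv\notin F$, then one of $u,v$ is an ancestor of the other, so $\dist_H(u,v)=\dist_G(u,v)$. In any case $T[u,v]$ is a path of $G-F$. By~\ref{e:anc} it contains a common ancestor of $u$ and $v$ in $\Phi$, so $\dist_H(u,v)\leq\detour_T(uv)$. Hence
\begin{equation}\label{eq:edge}
\dist_H(u,v)\leq\dist_G(u,v)+[uv\in F]\cdot\detour_T(uv).
\end{equation}
For every outcome of $T$ we have $\Prob(uv\in F\mid T)\leq1/k$. Taking expectations first over $F$ and then over $T$, we obtain
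\[\Exp\,\dist_H(u,v)\leq\dist_G(u,v)+\frac1k\,\Exp\,\detour_T(uv)\leq(1+\eps)\,\dist_G(u,v).\]
For an arbitrary pair of vertices, sum this inequality over the edges of a shortest path between them in $G$, and use the triangle inequality in $H$. Theorem~\ref{thm:main} is proved.\qed

\section{Extension to spanning subgraphs}\label{sec:subgraph}

The shortcut edges of $H$ become unnecessary if we start from a better tree. By the theorem of Abraham and Neiman~\cite{AN19}, in its distributional form (see~\cite{AKPW95}), every connected graph $G$ with positive edge lengths has a random spanning tree $T$ with $\Exp\,\dist_T(u,v)\leq\beta\cdot\dist_G(u,v)$ for all $u,v$, where $\beta=\Oh(\log n\log\log n)$. We use this deeper result only here.

\begin{corollary}\label{cor:subgraph}
Let $G$ be a connected $K$-minor-free graph on $n\geq4$ vertices with positive edge lengths, and let $\eps\in(0,1]$. Then $G$ has a random spanning subgraph $H$, always of treedepth $\Oh_K(\eps^{-1}\log^3n\log\log n)$, such that $\Exp\,\dist_H(u,v)\leq(1+\eps)\,\dist_G(u,v)$ for all $u,v$.
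\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:delete} to this tree $T$ with $k\coloneqq\lceil\beta/\eps\rceil$, and let $H\coloneqq G-F$. Since $H$ contains $T$, every edge $uv$ on a shortest path of $G$ satisfies~\eqref{eq:edge} with $\dist_T(u,v)$ in place of $\detour_T(uv)$. Conclude as in Section~\ref{sec:embed}.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:frt}}\label{app:frt}

This is the argument of~\cite{FRT04}, written for ultrametrics. Order the points uniformly at random, and independently choose $\theta$ uniformly in $[0,1)$. For $i\in\mathbb{Z}$, let $r_i\coloneqq2^{i+\theta}$, and let $c_i(v)$ be the first point at distance at most $r_i$ from $v$. Put $\rho(v,v)\coloneqq0$, and for $u\neq v$ put
\[\rho(u,v)\coloneqq4\max\{r_i : c_i(u)\neq c_i(v)\}.\]
We have $c_i(u)\neq c_i(v)$ when $r_i$ is below the smallest positive distance, and $c_i(u)=c_i(v)$ when $r_i$ is at least the largest distance. So the maximum exists and can be computed in polynomial time.

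If $c_i(u)\neq c_i(v)$, then for any point $z$, one of these two differs from $c_i(z)$. Thus $\rho$ is an ultrametric. If $i$ attains the maximum, then $c_{i+1}(u)=c_{i+1}(v)$, so $\dist(u,v)\leq2r_{i+1}=\rho(u,v)$.

For the expectation, let $\delta\coloneqq\dist(u,v)$, and list the points as $x_1,\ldots,x_n$ so that the numbers $s_j\coloneqq\min\{\dist(x_j,u),\dist(x_j,v)\}$ are nondecreasing. Suppose that $c_i(u)\neq c_i(v)$, and let $x_j$ be the earlier of these two points in the random order. Then $x_j$ is within distance $r_i$ of exactly one of $u,v$, so $s_j\leq r_i<s_j+\delta$. Moreover, $x_j$ comes first among $x_1,\ldots,x_j$. For fixed $j$, this last event has probability $1/j$ and is independent of $\theta$. Therefore
\[\Exp\,\rho(u,v)\leq\sum_{j=1}^n\frac4j\int_{-\infty}^{\infty}2^t\,[s_j\leq2^t<s_j+\delta]\,\mathrm{d}t=\frac{4\delta}{\ln2}\sum_{j=1}^n\frac1j\leq6(1+\ln n)\,\delta,\]
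as claimed.\qed

\end{document}
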